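# One integration by parts for the eigenvalues of a matrix fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nualart and Pérez-Abreu showed that the eigenvalues of a symmetric Gaussian matrix process with Hölder exponent greater than 1/2 never collide, and that for fractional Brownian entries they satisfy a Dyson equation. We derive both theorems, for every initial matrix, from Gaussian integration by parts applied to one explicit vector field. The proof needs no eigenvalue density, Young integral, hitting-probability theorem, parametrization of the degenerate matrices, or generalized Itô formula.

## 1. Introduction

Let $d\ge2$, and let $\mathbb S$ be the space of real symmetric $d\times d$ matrices, of dimension $N=d(d+1)/2$. Give it the inner product $\langle M,M'\rangle=\frac12\operatorname{tr}(MM')$. An orthonormal basis is
$$E_{ab}=e_ae_b^T+e_be_a^T\quad(a<b),\qquad E_{aa}=\sqrt2\,e_ae_a^T .$$
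Write $\lambda_1(M)\ge\dots\ge\lambda_d(M)$ for the eigenvalues of $M$.

Let $x_{ab}$, $a\le b$, be independent copies of a continuous centered Gaussian process $x$ with $x(0)=0$. Fix any $A\in\mathbb S$, possibly with repeated eigenvalues, and put
$$X_t=A+\sum_{a\le b}x_{ab}(t)E_{ab}.$$
We prove the two main results of Nualart and Pérez-Abreu [NP, Theorems 4.1 and 5.2].

**Theorem 1 (no collisions).** Let $\gamma\in(1/2,1)$. Suppose that $\mathbb E\,x(t)^2>0$ for $t>0$, and that $\mathbb E|x(t)-x(s)|^2\le C_T|t-s|^{2\gamma}$ for $s,t\in[0,T]$ and every $T$. Then
$$\mathbb P\big(\lambda_1(X_t)>\dots>\lambda_d(X_t)\text{ for all }t>0\big)=1 .$$

**Theorem 2 (Dyson equation).** Let $x$ be a fractional Brownian motion with Hurst parameter $H\in(1/2,1)$. For each $i$ and $t>0$, almost surely,
$$\lambda_i(X_t)=\lambda_i(A)+\sum_{a\le b}\int_0^t\partial_{E_{ab}}\lambda_i(X_s)\,\delta x_{ab}(s)+2H\sum_{j\ne i}\int_0^t\frac{s^{2H-1}\,ds}{\lambda_i(X_s)-\lambda_j(X_s)} .$$
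Here $\delta$ denotes the Skorohod integral. Its integrands belong to the space $\mathbb L_H^{1,1/H}$ recalled in Section 4, and the Lebesgue integrals converge absolutely.

### Previous proofs

The Brownian case goes back to Dyson [D] and McKean [Mc].

In [NP], Theorem 1 is proved by writing $\log(\lambda_i-\lambda_j)$ as a Young integral. That integral is estimated using fractional derivatives and the joint eigenvalue density of the Gaussian orthogonal ensemble (GOE). The density used there is the one for $A=0$.

Jaramillo and Nualart [JN] gave a second proof and showed that the threshold $1/2$ is sharp. They parametrize the matrices with a repeated eigenvalue using charts of a Stiefel manifold, and then apply the hitting-probability theorem of Biermé, Lacaux and Xiao [BLX]. Their statement also assumes lower bounds on increments and conditional variances. This is the simplest earlier proof I know. It was extended to multiple collisions in [SXY]. The critical exponent, which is outside Theorem 1, was treated under further hypotheses in [LSXY].

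Theorem 2 is deduced in [NP] from an Itô formula for functions that are smooth off a null set. Jaramillo, Pardo and Pérez [JPP] observed that this formula is false as stated, with $F(x)=|x|$ as a counterexample. They proved a corrected version, in an extended domain of the divergence, under a geometric condition on the singular set.

### What is new

The contribution is the proof. Let $S$ be the sum of the $k$ largest eigenvalues and let $g=\lambda_k-\lambda_{k+1}$. The key observation is the pointwise inequality
$$\operatorname{div}\big(g^{1-q}\,\nabla S\big)\ \ge\ (4-2q)\,g^{-q}.$$
Integrating a regularized version against a Gaussian measure bounds $\mathbb E\,g^{-q}$ for $1\le q<2$, whatever the mean of that measure. Theorem 1 follows because $1/|t|$ is not integrable at $0$. The case $q=1$ of the same integration by parts produces the drift in Theorem 2.

For Theorem 1, the only inputs are elementary eigenvalue perturbation theory and Kolmogorov's continuity criterion. Theorem 2 also uses the basic properties of the Skorohod integral. Section 5 contains two complements, neither of which is needed for the theorems.

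The vector-field argument is modelled on a standard proof of Hardy's inequality; see Mitidieri [Mi]. Testing an Itô formula against Wick exponentials follows Bender [B]. Gap estimates uniform in the mean are known by other methods [APSSS, MV], but I have not seen the argument of Lemma 3 elsewhere.

## 2. Derivatives of eigenvalues

The facts in this section are classical [K, Chapter II]. The letter $C$ denotes finite constants that depend only on $d$, and in Section 4 also on $H$.

Each $\lambda_i$ is Lipschitz, by the min–max principle. The set $\Sigma$ of matrices with a repeated eigenvalue is the zero set of a nonzero polynomial, the discriminant. So $\Sigma$ is Lebesgue null, and a line not contained in $\Sigma$ meets it in finitely many points.

Off $\Sigma$, the eigenvalues and locally chosen unit eigenvectors $v_i$ are smooth. Differentiating $Mv_i=\lambda_iv_i$ in a direction $U\in\mathbb S$ gives
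$$\partial_U\lambda_i=v_i^TUv_i,\qquad \partial_Uv_i=\sum_{j\ne i}\frac{v_j^TUv_i}{\lambda_i-\lambda_j}\,v_j,\qquad \partial_U^2\lambda_i=2\sum_{j\ne i}\frac{(v_j^TUv_i)^2}{\lambda_i-\lambda_j}.$$
For $i\ne j$, the number $v_j^TUv_i$ is the inner product of $U$ with the unit vector $v_iv_j^T+v_jv_i^T$. Therefore
$$\nabla\lambda_i=2v_iv_i^T,\qquad\langle\nabla\lambda_i,\nabla\lambda_j\rangle=2\cdot\mathbf 1_{i=j},\qquad\Delta\lambda_i=\sum_{j\ne i}\frac2{\lambda_i-\lambda_j}.\tag{1}$$

Fix $1\le k<d$ and set
$$S=\lambda_1+\dots+\lambda_k,\qquad g=\lambda_k-\lambda_{k+1}.$$
In the second derivatives of $S$, the terms with $i,j\le k$ cancel in pairs. The remaining denominators are at least $g$, and one of them equals $g$. Hence, off $\Sigma$,
$$|\nabla S|=\sqrt{2k},\qquad\langle\nabla g,\nabla S\rangle=2,\qquad\Delta S=\sum_{i\le k<j}\frac2{\lambda_i-\lambda_j}\ge\frac2g,\qquad|\nabla^2S|\le\frac Cg.\tag{2}$$
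Finally, $\frac12\nabla S$ is the spectral projection for the $k$ largest eigenvalues, so it extends continuously to $\{g>0\}$.

## 3. The gap estimate and Theorem 1

Let $Z$ be a standard Gaussian vector in $\mathbb S$, that is, a GOE matrix. Let $M=M_0+\sigma Z$ with $M_0\in\mathbb S$ and $\sigma>0$. For a bounded Lipschitz field $V:\mathbb S\to\mathbb S$, integration by parts in each coordinate gives
$$\sigma\,\mathbb E\operatorname{div}V(M)=\mathbb E\langle Z,V(M)\rangle.\tag{3}$$
We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm.

**Lemma 3.** For all $M_0\in\mathbb S$, $\sigma>0$ and $1\le q<2$,
$$\Big\|\frac1{g(M_0+\sigma Z)}\Big\|_q\le\frac{\sqrt{2kN}}{(4-2q)\,\sigma}.$$

*Proof.* For $\varepsilon>0$ put
$$w=\frac1{g+\varepsilon},\qquad V=g\,w^q\,\nabla S,$$
with $V=0$ where $g=0$. This field is bounded and continuous on $\mathbb S$. Off $\Sigma$ we have $\nabla(gw^q)=w^q(1-qgw)\nabla g$, and $0\le gw\le1$. So (2) gives
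$$|\nabla V|\le Cw^q,\qquad\operatorname{div}V=w^q\big(2-2qgw+g\,\Delta S\big)\ge(4-2q)\,w^q.\tag{4}$$

In particular, $\nabla V$ is bounded off $\Sigma$. A segment with an endpoint outside $\Sigma$ meets $\Sigma$ in finitely many points, so the mean value inequality holds for $V$ along it. By continuity, $V$ is Lipschitz on $\mathbb S$.

Now apply (3), the bound $|V|\le\sqrt{2k}\,w^{q-1}$, and Hölder's inequality, noting that $\||Z|\|_q\le\sqrt N$:
$$(4-2q)\,\sigma\,\|w(M)\|_q^q\le\sqrt{2k}\;\mathbb E\big[|Z|\,w(M)^{q-1}\big]\le\sqrt{2kN}\,\|w(M)\|_q^{q-1}.$$
Divide by $\|w(M)\|_q^{q-1}$, which is finite and positive. Then let $\varepsilon\downarrow0$ and use monotone convergence. ∎

**Proof of Theorem 1.** Choose $q$ with $1/\gamma<q<2$, and a compact interval $J\subset(0,\infty)$ of positive length. The matrix $X_t$ has the law of $A+\sigma(t)Z$, where $\sigma(t)=\|x(t)\|_2$ is continuous and positive on $J$. By Lemma 3 and Tonelli's theorem,
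$$\int_Jg(X_t)^{-q}\,dt<\infty\quad\text{almost surely}.$$

By Kolmogorov's criterion, $X$ is almost surely Hölder of order $1/q<\gamma$ on $J$. So is $g(X)$, because $g$ is Lipschitz. If $g(X_\tau)=0$ for some $\tau\in J$, then $g(X_t)^q\le K|t-\tau|$ on $J$ for a finite random $K$, and the integral diverges. Thus $g(X)$ almost surely has no zero in $J$. Apply this to every $k<d$ and every $J=[1/n,n]$, $n\ge2$. ∎

## 4. Proof of Theorem 2

### The Skorohod integral

Fix $0<t\le T$. Put $p=1/H\in(1,2)$, and let $p'$ be its conjugate exponent. The process $B=X-A$ is a standard fractional Brownian motion in the Euclidean space $\mathbb S$. We work on the $\sigma$-field it generates on $[0,T]$.

Let $\mathcal H$ be the completion of the $\mathbb S$-valued step functions on $[0,T]$ for the inner product
$$\langle h,u\rangle_{\mathcal H}=H(2H-1)\int_0^T\!\!\int_0^T\langle h_r,u_s\rangle\,|s-r|^{2H-2}\,dr\,ds .$$
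Write $B(h)$ for the Wiener integral, $D$ for the Malliavin derivative, and $\mathbb D^{1,p}$ for the usual Sobolev space. We use the following standard facts [N, Chapters 1 and 5].

**(a)** The space $L^p([0,T];\mathbb S)$ embeds continuously in $\mathcal H$. The processes $u\in\mathbb D^{1,p}(\mathcal H)$ with
$$\|u\|^p:=\mathbb E\int_0^T|u_s|^p\,ds+\mathbb E\int_0^T\!\!\int_0^T|D_ru_s|^p\,dr\,ds<\infty$$
form a Banach space $\mathbb L^{1,p}_H$.

**(b)** For $u\in\mathbb L_H^{1,p}$, the Skorohod integral $\delta(u)=\sum_{a\le b}\int_0^T\langle u_s,E_{ab}\rangle\,\delta x_{ab}(s)$ lies in $L^p(\mathbb P)$. It satisfies $\mathbb E[G\,\delta(u)]=\mathbb E\langle DG,u\rangle_{\mathcal H}$ for all $G\in\mathbb D^{1,p'}$.

**(c)** If $V$ is bounded and Lipschitz, then $u_s=V(X_s)\mathbf 1_{s\le t}$ lies in $\mathbb L^{1,p}_H$, with $D_ru_s=\nabla V(X_s)\mathbf 1_{r\le s\le t}$. This is the chain rule. It passes from smooth to Lipschitz $V$ by mollification, because $X_s$ has a density for $s>0$.

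**(d)** The variables $G=\exp\big(B(h)-\frac12\|h\|_{\mathcal H}^2\big)$, with $h$ a step function, span a dense subspace of $L^{p'}(\mathbb P)$. They lie in $\mathbb D^{1,p'}$, and $DG=Gh$.

### Reduction to $S$

We show that $u_s=\nabla S(X_s)\mathbf 1_{s\le t}$ lies in $\mathbb L^{1,p}_H$ and that
$$S(X_t)-S(A)=\delta(u)+H\int_0^ts^{2H-1}\Delta S(X_s)\,ds.\tag{5}$$
These statements are trivial for $k=0$ and $k=d$, where $S$ is linear. Subtracting the case $k=i-1$ from the case $k=i$ and using (1) then gives Theorem 2.

### Step 1: let $\varepsilon\to0$

Take $q=1$ in the proof of Lemma 3, so that the field is $V_\varepsilon=\frac g{g+\varepsilon}\nabla S$. Off $\Sigma$ we have $V_\varepsilon\to\nabla S$ and $\nabla V_\varepsilon\to\nabla^2S$ pointwise. Moreover $|V_\varepsilon|\le C$, and $|\nabla V_\varepsilon|\le C/g$ by (4). By Lemma 3, dominated convergence applies in (3) and gives
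$$\mathbb E\langle Z,\nabla S(M_0+\sigma Z)\rangle=\sigma\,\mathbb E\,\Delta S(M_0+\sigma Z)\qquad(M_0\in\mathbb S,\ \sigma>0).\tag{6}$$

Lemma 3 also gives $\|1/g(X_s)\|_p\le Cs^{-H}$. Hence
$$\int_0^ts\,\mathbb E\,g(X_s)^{-p}\,ds\le Ct,\qquad\int_0^ts^{2H-1}\|1/g(X_s)\|_p\,ds\le Ct^H.$$
By the first bound, (c) and dominated convergence, the processes $V_\varepsilon(X_s)\mathbf 1_{s\le t}$ are Cauchy in $\mathbb L^{1,p}_H$ as $\varepsilon\downarrow0$. Their limit $u$ therefore lies in that space.

Each $|\lambda_i-\lambda_j|$ with $i\ne j$ is at least one of the consecutive gaps. So, by the second bound and Minkowski's inequality, the Lebesgue integrals in (5) and in Theorem 2 converge absolutely almost surely and lie in $L^p(\mathbb P)$.

### Step 2: test against exponentials

Both sides of (5) lie in $L^p(\mathbb P)$, so it suffices to test them against each $G$ in (d). Put $m_s=\mathbb E[B(h)B_s]$. By the definition of $\mathcal H$, we have $m_0=0$ and
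$$\dot m_s=H(2H-1)\int_0^Th_r\,|s-r|^{2H-2}\,dr,\qquad\langle h,u\rangle_{\mathcal H}=\int_0^T\langle\dot m_s,u_s\rangle\,ds,$$
where $\dot m$ is bounded. Weighting by $G$ shifts the mean of the Gaussian vector $X_s$ by $m_s$ and preserves its covariance. Thus, under $G\,d\mathbb P$, the matrix $X_s$ has the law of
$$W_s=A+m_s+s^HZ .$$

The path $s\mapsto W_s$ is absolutely continuous, and $S$ is Lipschitz. Almost surely, $W_s\notin\Sigma$ for almost every $s$. So the ordinary chain rule gives
$$S(W_t)-S(A)=\int_0^t\big\langle\nabla S(W_s),\ \dot m_s+Hs^{H-1}Z\big\rangle\,ds .$$
Take expectations, and apply (6) with $M_0=A+m_s$ and $\sigma=s^H$:
$$\begin{aligned}
\mathbb E\big[G\,(S(X_t)-S(A))\big]&=\int_0^t\mathbb E\langle\nabla S(W_s),\dot m_s\rangle\,ds+H\int_0^ts^{2H-1}\,\mathbb E\,\Delta S(W_s)\,ds\\
&=\mathbb E\big[G\,\langle h,u\rangle_{\mathcal H}\big]+\mathbb E\Big[G\cdot H\int_0^ts^{2H-1}\Delta S(X_s)\,ds\Big].
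\end{aligned}$$
Since $DG=Gh$, the first term equals $\mathbb E[G\,\delta(u)]$ by (b). This proves (5), and with it Theorem 2. ∎

## 5. Complements

### Hermitian matrices

The remarks in [NP] also treat Hermitian matrices. There the diagonal entries of $X-A$ are copies of $x$, and the real and imaginary parts above the diagonal are copies of $x/\sqrt2$, all independent.

The same proof applies with the inner product $\operatorname{tr}(MM')$. The gradients $\nabla\lambda_i=v_iv_i^*$ are now orthonormal, and the formula for $\Delta\lambda_i$ in (1) is unchanged. Thus $\langle\nabla g,\nabla S\rangle=1$, and the divergence in (4) becomes
$$\operatorname{div}V=w^q\big(1-qgw+g\,\Delta S\big)\ge(3-q)\,w^q .$$
Lemma 3 then holds for $1\le q<3$, with bound $C/((3-q)\sigma)$. Theorem 2 holds with the same drift. Theorem 1 holds for every $\gamma\in(1/3,1)$, which matches the sharp threshold found in [JN].

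### Non-Gaussian entries

The geometric route of [JN] rests on the codimension count of von Neumann and Wigner [vNW]. It too can be shortened: a block factorization replaces the manifold charts, and a divergent integral replaces the hitting theorem. This gives an independent proof of Theorem 1 that does not need Gaussian entries. It does not give the estimates near $t=0$ required for Theorem 2.

**Proposition 4.** Let $X$ be an $\mathbb S$-valued process on a compact interval $J$ of positive length. Suppose that its paths are almost surely Hölder of order $1/q$ for some $q\in[1,2)$, and that the $X_t$ have densities bounded uniformly in $t\in J$. Then $X$ almost surely avoids $\Sigma$.

*Proof.* If $\lambda$ is a repeated eigenvalue of $M$, then $M-\lambda I$ has rank at most $d-2$. So two of its columns are combinations of the other $d-2$. Permuting the basis preserves the hypotheses, so it suffices to exclude the case where these are the last two columns. In that case symmetry gives
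$$M=\lambda I+\begin{pmatrix}Q&QL\\L^TQ&L^TQL\end{pmatrix}=:F(y),\qquad y=(\lambda,Q,L)\in\mathbb R^{N-2},$$
where $Q$ is symmetric of size $d-2$ and $L$ is $(d-2)\times2$.

Put $r=N-2+q<N$. The density bound gives $\sup_{t,y}\mathbb E|X_t-F(y)|^{-r}<\infty$. Hence $f(t,y)=|X_t-F(y)|^{-r}$ is almost surely locally integrable on $J\times\mathbb R^{N-2}$.

Suppose that $X_\tau=F(y_0)$. For small $\rho$, consider the set of $(t,y)$ with $t\in J$, $|t-\tau|\le\rho^q$ and $|y-y_0|\le\rho$. It has volume at least $c\rho^r$, and $f\ge c\rho^{-r}$ on it, with $c>0$ independent of $\rho$. The integrals of $f$ over these shrinking sets do not tend to zero, which contradicts local integrability. ∎
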